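# An elliptic refined Cauchy identity for spin Hall–Littlewood functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov's refined Cauchy identity evaluates a weighted sum of products of two spin Hall–Littlewood functions. We lift it to the elliptic level. The new identity keeps the refinement parameter and all inhomogeneities, has two further continuous parameters, and allows different numbers of variables. We also refine by the multiplicities of any finite set of parts, with or without a bound on the largest part. Degenerations give two new refined identities for the ordinary spin Hall–Littlewood functions.

## 1. Known results and what is new

Let $\mathsf F_\lambda,\mathsf F^*_\lambda$ be the fully inhomogeneous spin Hall–Littlewood functions of Borodin and Petrov [BP], with parameters $q$ and $s_x,\xi_x$ for $x\ge0$. Put $a_x=s_x\xi_x$, $b_x=s_x/\xi_x$ and $\Delta(u)=\prod_{i<j}(u_i-u_j)$. Let $m_x$ be the number of parts of $\lambda$ equal to $x$. With $a=a_0$ and $b=b_0$, Petrov [P, Theorem 1.1] proved that

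$$
\begin{aligned}
&\sum_{\lambda_1\ge\dots\ge\lambda_N\ge0}\frac{(\gamma q;q)_{m_0}(ab/\gamma;q)_{m_0}}{(q;q)_{m_0}(ab;q)_{m_0}}\,\mathsf F_\lambda(u)\mathsf F^*_\lambda(v)
=\frac{\prod_{i,j}(1-qu_iv_j)}{\Delta(u)\Delta(v)\prod_i(1-au_i)(1-bv_i)}\\
&\qquad\times\det\left[\frac{(1-\gamma)(q-ab/\gamma)(1-u_iv_j)+(1-q)(1-au_i)(1-bv_j)}{(1-u_iv_j)(1-qu_iv_j)}\right]_{i,j=1}^N,
\end{aligned}\tag{1.1}
$$

provided that

$$
\left|\frac{(u_i-b_x)(v_j-a_x)}{(1-a_xu_i)(1-b_xv_j)}\right|\le1-\varepsilon<1\quad\text{for all }i,j,x.\tag{1.2}
$$

The Hall–Littlewood case and its Macdonald version go back to Kirillov–Noumi [KiN] and Warnaar [W]. Wheeler and Zinn-Justin [WZ] gave a lattice proof in the Hall–Littlewood case, and Cuenca [C] treated interpolation Hall–Littlewood polynomials. Later work [G, CD, FG, GK] establishes Littlewood identities for the spin functions. To my knowledge, (1.1) has remained the strongest refined Cauchy identity for them.

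The elliptic versions of $\mathsf F_\lambda$ are the weight functions of [FV, TV]. Borodin [B] proved unrefined Cauchy identities for them, with a product kernel. Rains's elliptic identities [Ra] concern different functions, which do not carry the sequences $a_x,b_x$.

This paper proves the following.

1. **Theorem 1** extends (1.1) by an elliptic nome $p$ and a dynamical parameter $\kappa$, for any numbers $N,M$ of variables. Identity (1.1) is the case $p=\kappa=0$, $N=M$.
2. **Theorem 2** attaches independent refinement parameters to any finite set of multiplicities $m_x$ and allows a bound on $\lambda_1$. This goes beyond (1.1) even when $p=\kappa=0$.
3. **Corollary 8** gives refined identities for the other two pairings, $\mathsf G\mathsf F^*$ and $\mathsf G\mathsf G^*$, of the non-elliptic functions of [BP].

The right side of Theorem 1 is an explicit sum of $2^N$ products, which collapses to a determinant at $p=\kappa=0$. I do not claim a single determinant in general. Rosengren's formula [R1] for the unrefined elliptic domain wall partition function also has $2^N$ terms.

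The proof compares residues and one special value, following Izergin and Korepin [KBI]. The subset sums are of the kind studied by Kajihara–Noumi [KaN] and Rosengren [R2]. The shuffle product is of Feigin–Odesskii type [FO].

## 2. Statements

Fix $|p|<1$ and write

$$
\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad (z)_m=\prod_{j=0}^{m-1}\theta(q^jz),\qquad h(z)=\frac{\theta(qz)}{\theta(z)}.
$$

Several arguments denote a product, as in $\theta(y,z)=\theta(y)\theta(z)$ and $(y,z)_m=(y)_m(z)_m$. For $I\subseteq[N]=\{1,\dots,N\}$, put

$$H_I(u)=\prod_{i\in I,\ k\notin I}h(u_i/u_k).$$

Parameters and variables are nonzero complex numbers for which no denominator vanishes. When $p=0$ we have $\theta(z)=1-z$, and we also allow $\kappa,a_x,b_x$ to be zero.

### The functions

Set

$$
\omega_x=a_xb_x,\qquad \sigma_x=\prod_{0\le y<x}\omega_y,\qquad T_x(z)=\prod_{0\le y<x}\frac{z\,\theta(b_y/z)}{\theta(a_yz)}.
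$$

Pad a partition $\lambda$ with zeros to length $N$, and put $\eta_x=\eta\,\sigma_x\,q^{2(m_0+\dots+m_{x-1})}$. Define

$$
P_\lambda(u_1,\dots,u_N;\eta)=\sum_f\ \prod_{i,j:\,f_i<f_j}h(u_i/u_j)\ \prod_{i=1}^N T_{f_i}(u_i)\,\frac{\theta(\eta_{f_i}q^{m_{f_i}-1}a_{f_i}u_i)}{\theta(a_{f_i}u_i)},\tag{2.1}
$$

where $f$ runs over the distinct rearrangements of $\lambda$. Define $T_x^*$ and $P^*_\lambda$ by exchanging $a_y$ and $b_y$ for all $y$. We check in Section 3 that

$$
\prod_x(q)_{m_x}\,P_\lambda=\theta(q)^N\sum_{w\in S_N}w\Bigg(\prod_{i<j}h(u_j/u_i)\prod_i T_{\lambda_i}(u_i)\frac{\theta(\eta\sigma_{\lambda_i}q^{2(N-i)}a_{\lambda_i}u_i)}{\theta(a_{\lambda_i}u_i)}\Bigg).\tag{2.2}
$$

Up to normalization and notation, these are the symmetric elliptic functions of [FV, B]. At $p=\eta=0$, (2.2) is the symmetrization formula for $\mathsf F_\lambda$ in [P], apart from a monomial in the $\xi_x$. That monomial cancels against the one in $\mathsf F_\lambda^*$, giving

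$$
\mathsf F_\lambda(u)\mathsf F^*_\lambda(v)=\prod_{x\ge0}(q,\omega_x)_{m_x}\,P_\lambda(u;0)P^*_\lambda(v;0)\qquad(p=0).\tag{2.3}
$$

### The main identity

Let $u=(u_1,\dots,u_N)$, $v=(v_1,\dots,v_M)$ and $d=M-N$. The weights are

$$
W^d_m(\omega,\gamma;\kappa)=\frac{(\gamma q,\ \omega q^d/\gamma,\ \kappa\omega/q)_m}{(\kappa\gamma,\ \kappa\omega q^{d-1}/\gamma,\ \kappa\omega q^{m+d-1})_m}.
$$

Fix refinement parameters $\gamma_0,\gamma_1,\dots$. For a partition $\lambda$ with $\ell(\lambda)\le\min(N,M)$ nonzero parts, put

$$\lambda'_x=\#\{i:\lambda_i\ge x\},\qquad \kappa_x=\kappa\sigma_xq^{N+M-2\lambda'_x}\qquad(x\ge1).$$

Our summand is

$$
E_\lambda=W^d_{N-\ell(\lambda)}(\omega_0,\gamma_0;\kappa)\prod_{x\ge1}W^0_{m_x}(\omega_x,\gamma_x;\kappa_x)\ P_\lambda(u;\kappa q^{d})\,P^*_\lambda(v;\kappa q^{-d}).
$$

Each of the two functions pads $\lambda$ to its own number of variables.

For the right side, given $a,b,\gamma,\kappa$, put $\omega=ab$, $\beta=\kappa b/q$, and

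$$
A(z)=\theta(az,\ b/z),\qquad B(z)=\theta\big(q^daz/\gamma,\ b/(\gamma qz)\big),
$$

$$
C_r=(-\gamma)^rq^{\binom{r+1}2}\frac{(\kappa/q,\ \kappa\omega/q)_r}{(\kappa\gamma,\ \kappa\omega q^{d-1}/\gamma)_r},\qquad
\Pi_S=H_S(u)\prod_{j\notin S}\prod_{l=1}^Mh(u_jv_l).
$$

Writing $r=|S|$ throughout, define

$$
Z_{N,M}(u;v\mid a,b,\gamma;\kappa)=\sum_{S\subseteq[N]}C_r\,\Pi_S\prod_{l=1}^M\theta(\beta q^rv_l)\prod_{i\in S}\frac{B(u_i)}{\theta(\beta q^{r-1}/u_i)}\prod_{j\notin S}\frac{A(u_j)}{\theta(\beta q^{r}/u_j)}.\tag{2.4}
$$

To state the convergence condition, let $\nu_x=\log|\sigma_x|/\log|p|$ and

$$\delta_x=\min\big\{1,\ |1-\kappa\sigma_xq^kp^n|:\ 0\le k\le N+M,\ n\in\mathbb Z\big\}.$$

If $p=0$, take $\nu_x=0$ and omit $p^n$. The condition is that all $\delta_x$ with $x\ge1$ are positive and

$$
\sum_{x\ge1}\delta_x^{-1}\,|u_iv_j|^{-\nu_x}\,|T_x(u_i)T^*_x(v_j)|<\infty\quad\text{for all }i,j.\tag{C}
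$$

**Theorem 1.** *Let $\gamma_0=\gamma$ and $\gamma_x=1$ for $x\ge1$. Under* (C), *the following series converges absolutely, and*

$$
\sum_{\ell(\lambda)\le\min(N,M)}E_\lambda=\frac{Z_{N,M}(u;v\mid a_0,b_0,\gamma;\kappa)}{\prod_{i=1}^N\theta(a_0u_i)\prod_{j=1}^M\theta(b_0v_j)}.
$$

As in (1.1), the sum does not depend on $a_x,b_x$ for $x\ge1$. For $N=M$, the refinement factor of (1.1) is replaced by

$$
\frac{W^0_m(\omega,\gamma;\kappa)}{W^0_m(\omega,1;\kappa)}=\frac{(\gamma q,\ \omega/\gamma,\ \kappa,\ \kappa\omega/q)_m}{(q,\ \omega,\ \kappa\gamma,\ \kappa\omega/(q\gamma))_m}.
$$

At $p=\kappa=0$, condition (C) follows from (1.2). For $p\ne0$, the set of $\kappa\in\mathbb C^*/p^{\mathbb Z}$ with $\delta_x<1/x$ has measure $O(x^{-2})$. By Borel–Cantelli, exponential decay of $|u_iv_j|^{-\nu_x}|T_x(u_i)T_x^*(v_j)|$ therefore implies (C) for almost every $\kappa$. Such decay holds, for example, when $a_x\equiv a$, $b_x\equiv b$ and all $u_i$ are close to $b$.

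### Refining several multiplicities

Define

$$
K_n(u;v;\kappa)=\frac{Z_{n,n}(u;v\mid a,b,1;\kappa)}{\prod_{i=1}^n\theta(au_i,bv_i)},\qquad
\bar K_n(u;v;\kappa)=K_n(u^{-1};v^{-1};q^{2-2n}/\kappa).\tag{2.5}
$$

Lemma 5 shows that these do not depend on $a,b$, and that for $p=0$ they are regular at $\kappa=0$. Up to normalization, $K_n$ is the elliptic domain wall partition function of [PRS, R1]; we do not use this fact.

Consider families $X=(X_{n,n'})_{n,n'\ge0}$ of meromorphic functions of $u_1,\dots,u_n$, $v_1,\dots,v_{n'}$ and $\kappa$, symmetric in each set of variables. Multiply them by

$$
(X*Y)(u;v;\kappa)=\sum_{I,J}H_I(u)H_J(v)\,X(u_I;v_J;\kappa)\,Y(u_{I^c};v_{J^c};\kappa q^{|I|+|J|}),
$$

where $I$ and $J$ run over all subsets of the two index sets. This product is associative, since both bracketings of a triple product give the same sum over splittings into three blocks. The map

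$$(\tau_xX)(u;v;\kappa)=X(u;v;\kappa\sigma_x)\prod_iT_x(u_i)\prod_jT^*_x(v_j)$$

preserves the product and its unit.

Regard $K$ and $\bar K$ as families supported in bidegrees $(n,n)$, and put

$$
\mathcal K_x=\tau_xK,\qquad\bar{\mathcal K}_x=\tau_x\bar K,\qquad
\mathcal Z_x=\tau_x\left(\frac{Z(u;v\mid a_x,b_x,\gamma_x;\kappa)}{\prod_i\theta(a_xu_i)\prod_j\theta(b_xv_j)}\right).
$$

Here $\mathcal Z_0$ is restricted to bidegrees $(n,n+d)$, and $\mathcal Z_x$ for $x\ge1$ to bidegrees $(n,n)$.

**Theorem 2.** *Let $0=x_0<x_1<\dots<x_k=L$ with $k\ge1$, and suppose that $\gamma_x=1$ for $x\notin\{x_0,\dots,x_{k-1}\}$. Then*

$$
\sum_{\lambda_1<L}E_\lambda=\Big(\mathcal Z_{x_0}*\bar{\mathcal K}_{x_1}*\mathcal Z_{x_1}*\bar{\mathcal K}_{x_2}*\dots*\mathcal Z_{x_{k-1}}*\bar{\mathcal K}_{L}\Big)_{N,M}.\tag{2.6}
$$

*Under* (C), *the sum over all $\lambda$ converges absolutely and equals the same expression without its last factor $\bar{\mathcal K}_L$.*

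The number of terms on the right depends only on $N,M,k$, not on $L$ or the $x_j$. Theorem 1 is the unbounded case with $k=1$. The bounded case with $k=1$, $\gamma_0=1$, $p=\kappa=0$ and $N=M$ is Korepin's scalar product formula [KBI].

## 3. A one-column identity

We prove all finite identities for $p\ne0$ and generic parameters. They extend by continuity to all allowed values, including $p=0$. We use

$$\theta(pz)=\theta(1/z)=-z^{-1}\theta(z),\qquad h(1/q)=0,\qquad h(z)\,h\big(1/(qz)\big)=q.$$

Under $z\mapsto pz$, the functions $h(cz)$, $h(c/z)$ and $\theta(c/z)/\theta(c'/z)$ are multiplied by $q^{-1}$, $q$ and $c/c'$ respectively. Say that $g$ has *type* $\alpha$ if $g(pz)=-(\alpha z)^{-1}g(z)$.

**Lemma 3.**

(a) *If $g$ is holomorphic on $\mathbb C^*$ and $g(pz)=\mu g(z)$ with $\mu\notin p^{\mathbb Z}$, then $g=0$.*

(b) *If $g$ is holomorphic on $\mathbb C^*$ and has type $\alpha$, then $g$ is a constant multiple of $\theta(\alpha z)$.*

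(c) *A symmetric function with at most a simple pole along $u_i=u_j$ has no pole there.*

*Proof.* Compare Laurent coefficients. In (a) they all vanish. In (b) they are determined by the constant term, and $\theta(\alpha z)$ is a nonzero solution. In (c), the product with $u_i-u_j$ is regular and antisymmetric, so it vanishes on $u_i=u_j$. ∎

For a quasi-periodic function, regularity at a point implies regularity at all its $p^{\mathbb Z}$-translates. We use this without further mention.

*Proof of (2.2).* Sum first over the permutations within each block of equal parts. It then suffices to show that

$$
\sum_{w\in S_m}w\Big(\prod_{i<j}h(u_j/u_i)\prod_i\theta(cq^{2(m-i)}u_i)\Big)=\frac{(q)_m}{\theta(q)^m}\prod_i\theta(cq^{m-1}u_i).
$$

Every term has type $cq^{m-1}$ in every variable. By Lemma 3(b,c), the two sides are proportional. At $u_i=q^{i-1}z$ only the identity permutation contributes, and the two sides agree. ∎

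For a function $g$ of $N\ge1$ variables $u$ and $M\ge1$ variables $v$, put

$$
\mathcal Rg=\lim_{u_N\to1/v_M}\frac{\theta(u_Nv_M)}{\theta(q)}\,g,\qquad
\rho=\prod_{i<N}h(u_iv_M)\prod_{l<M}h(v_l/v_M).
$$

In the recursions below, the smaller function is evaluated on the lists with $u_N$ and $v_M$ removed.

**Lemma 4.** *The function $Z_{N,M}$ is symmetric in $u$ and in $v$. Moreover:*

(i) *In $u_N$ it has type $\alpha=\kappa aq^{M-1}$. Its poles are at most simple and lie at $u_N\in p^{\mathbb Z}/v_l$, $1\le l\le M$.*

(ii) *If $N,M\ge1$, then $\mathcal RZ_{N,M}=\theta(a/v_M,bv_M)\,\rho\,Z_{N-1,M-1}$.*

(iii) *At $u=(b,bq,\dots,bq^{N-1})$,*

$$Z_{N,M}=W_N^d(\omega,\gamma;\kappa)\,(\kappa\omega q^{M-1})_N\prod_l\theta(\kappa bq^{N-1}v_l).$$

*Proof.* Symmetry is clear from (2.4).

(i) Under $u_N\mapsto pu_N$, the term indexed by $S$ is multiplied by

$$
-\frac1{au_N}\cdot\frac b{\beta q^r}\cdot q^{r-M}\quad\text{if }N\notin S,\qquad
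-\frac\gamma{q^dau_N}\cdot\frac b{\gamma\beta q^{r}}\cdot q^{r-N}\quad\text{if }N\in S.
$$

Both factors equal $-1/(\alpha u_N)$.

The poles at $u_N=u_i$ disappear by Lemma 3(c). It remains to remove the simple poles at $u_N=z:=\beta q^r$ for $0\le r<N$. Such a pole occurs only in the terms $S$ and $S\cup\{N\}$ with $S\subseteq[N-1]$ and $|S|=r$. As $u_N\to z$, the ratio of the second term to the first tends to

$$
\frac{C_{r+1}B(z)}{C_rA(z)}\ \prod_l\frac{\theta(qzv_l)}{\theta(zv_l)\,h(zv_l)}\ \prod_{i\in S}\frac{\theta(z/(qu_i))}{\theta(z/u_i)\,h(u_i/z)}\prod_{j\in[N-1]\setminus S}\frac{\theta(z/u_j)\,h(z/u_j)}{\theta(qz/u_j)}.
$$

The three products equal $1$, $q^{-r}$ and $1$. Setting

$$Q=\frac{\theta(\kappa q^{r-1},\ \kappa\omega q^{r-1})}{\theta(\kappa\gamma q^r,\ \kappa\omega q^{d+r-1}/\gamma)},$$

we have $C_{r+1}/C_r=-\gamma q^{r+1}Q$ and $A(z)/B(z)=\gamma qQ$. The ratio therefore tends to $-1$, and the two residues cancel.

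(ii) Only terms with $N\notin S$ contribute. At $u_N=1/v_M$, the factor $\theta(\beta q^rv_M)$ cancels $\theta(\beta q^r/u_N)$, and $A(u_N)=\theta(a/v_M,bv_M)$. The remaining factors that involve $u_N$ or $v_M$ give

$$\prod_{i\in S}h(u_i/u_N)\prod_{j\in[N-1]\setminus S}h(u_jv_M)\prod_{l<M}h(u_Nv_l)=\rho.$$

Since $d$ is unchanged, what is left is the term $S$ of $Z_{N-1,M-1}$.

(iii) Since $A(b)=0$, a nonzero term has $1\in S$. Since $h(1/q)=0$, if $i\in S$ and $i<N$ then $i+1\in S$. Hence only $S=[N]$ contributes. For this term,

$$
\prod_iB(u_i)=(-\gamma)^{-N}q^{-\binom{N+1}2}(\gamma q,\ \omega q^d/\gamma)_N,\qquad\prod_i\theta(\beta q^{N-1}/u_i)=(\kappa/q)_N.
$$

Substituting these and $C_N$ into (2.4) gives the claim. ∎

**Lemma 5.** *The function $K_n$ does not depend on $a,b$. Moreover:*

(i) *Under $u_n\mapsto pu_n$, both $K_n$ and $\bar K_n$ are multiplied by $q^{1-n}/\kappa$. Their poles in $u_n$ are at most simple and lie at $p^{\mathbb Z}/v_l$.*

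(ii) *We have $K_0=\bar K_0=1$ and, with $u_n=1/v_n$,*

$$\mathcal RK_n(\kappa)=\rho\,K_{n-1}(\kappa),\qquad
\mathcal R\bar K_n(\kappa)=-\bar K_{n-1}(\kappa q^2)\prod_{i<n}h(u_n/u_i)\,h(v_n/v_i).$$

(iii) *As functions of $\kappa$, both have at most simple poles, located where $\theta(\kappa q^j)=0$ for some $0\le j\le2n-2$. For $p\ne0$, both are multiplied by $\prod_i(u_iv_i)^{-1}$ under $\kappa\mapsto p\kappa$. For $p=0$, both are rational in $\kappa$ and regular at $0$ and $\infty$.*

*Proof.* When $\gamma=1$ and $d=0$, every term of (2.4) contains $\prod_i\theta(au_i)$. Thus

$$
K_n=\sum_S(-1)^rq^{\binom{r+1}2}\frac{\theta(\kappa/q)}{\theta(\kappa q^{r-1})}\,\Pi_S\prod_l\frac{\theta(\kappa bq^{r-1}v_l)}{\theta(bv_l)}\prod_{i\in S}\frac{\theta(b/(qu_i))}{\theta(\kappa bq^{r-2}/u_i)}\prod_{j\notin S}\frac{\theta(b/u_j)}{\theta(\kappa bq^{r-1}/u_j)}.\tag{3.1}
$$

So $a$ drops out, and the division in (2.5) creates no poles in $u_n$. Statements (i) and (ii) for $K_n$ now follow from Lemma 4.

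By induction on $n$, using (ii) and symmetry in $v$, the difference of the functions $K_n$ for two values of $b$ is holomorphic in $u_n$. It vanishes by Lemma 3(a).

For (iii), the quasi-periodicity and the behaviour at $0$ and $\infty$ hold term by term in (3.1), with $b\ne0$. Near any given $\kappa$, we may choose $b$ so that no denominator containing $b$ vanishes. Hence poles come only from $\theta(\kappa q^{r-1})$ with $1\le r\le n$.

The statements for $\bar K_n$ follow by substitution in (2.5). For (ii), use $\theta(z)=-z\,\theta(1/z)$ and $q^{2-2n}/\kappa=q^{2-2(n-1)}/(\kappa q^2)$. ∎

The next identity is the main step.

**Proposition 6.** *We have*

$$
\begin{aligned}
Z_{N,M}=\sum_{I,J}\ &W^d_m(\omega,\gamma;\kappa)\,H_I(u)H_J(v)\prod_{i\in I}\theta(\kappa aq^{m'-1}u_i)\prod_{j\in J}\theta(\kappa bq^{m-1}v_j)\\
&\times\prod_{i\notin I}u_i\theta(b/u_i)\prod_{j\notin J}v_j\theta(a/v_j)\ K_n(u_{I^c};v_{J^c};\kappa\omega q^{m+m'}),
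\end{aligned}\tag{3.2}
$$

*where the sum is over $I\subseteq[N]$ and $J\subseteq[M]$ whose sizes $m=|I|$, $m'=|J|$ satisfy $N-m=M-m'=:n$.*

*Proof.* Call the right side $Y_{N,M}$. It is symmetric in $u$ and in $v$. We check that it has properties (i)–(iii) of Lemma 4.

(i) A term with $N\in I$ has type $\kappa aq^{m'-1}\cdot q^n=\alpha$ in $u_N$. Since $z\theta(b/z)=-b\,\theta(z/b)$, Lemma 5 shows that a term with $N\notin I$ has type

$$b^{-1}\cdot q^{-m}\cdot\kappa\omega q^{m+m'+n-1}=\alpha.$$

The assertion about poles follows from Lemmas 3(c) and 5(i).

(ii) Only terms with $N\notin I$ and $M\notin J$ contribute to $\mathcal RY_{N,M}$. At $u_Nv_M=1$, the factor $u_N\theta(b/u_N)\,v_M\theta(a/v_M)$ becomes $\theta(a/v_M,bv_M)$. The product $H_IH_J$ supplies the factors of $\rho$ indexed by $I$ and $J$, and $\mathcal RK_n$ supplies the others. The numbers $m,m',d$ are unchanged, so what remains is the term $(I,J)$ of $Y_{N-1,M-1}$.

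(iii) At $u_i=bq^{i-1}$, all the functions $K_n$ are finite by (3.1). As in Lemma 4(iii), only $I=[N]$ contributes, and then $J=[M]$. This term has the required value.

Now use induction on $N$. For $N=0$, both sides of (3.2) equal $\prod_l\theta(\kappa bv_l/q)$. Let $N\ge1$ and $D=Z_{N,M}-Y_{N,M}$.

If $M=0$, then $D$ is holomorphic in $u_N$ by (i). If $M\ge1$, the same follows from (i), (ii), the induction hypothesis and symmetry in $v$. By Lemma 3(b), $D/\prod_i\theta(\alpha u_i)$ is independent of $u_N$. By symmetry it is independent of every $u_i$. It vanishes at the point in (iii), so $D=0$. ∎

## 4. Proof of Theorems 1 and 2

### Step 1: $K*\bar K=1$

Let $n\ge1$. By Lemma 5(i), a term of $(K*\bar K)_{n,n}$ with $|I|=m$ is multiplied under $u_n\mapsto pu_n$ by

$$\frac{q^{1-m}}\kappa\,q^{m-n}\quad\text{if }n\in I,\qquad\frac{q^{1-n+m}}{\kappa q^{2m}}\,q^m\quad\text{if }n\notin I.$$

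Both factors equal $q^{1-n}/\kappa$. There are no poles at $u_n=u_i$, by Lemma 3(c).

The terms with a pole at $u_n=1/v_n$ come in pairs $(I\cup\{n\},J\cup\{n\})$ and $(I,J)$, where $I,J\subseteq[n-1]$ and $|I|=|J|=m$. By Lemma 5(ii), $\mathcal R$ sends these two terms to plus and minus

$$
\begin{aligned}
&H_IH_J\,K_m(u_I;v_J;\kappa)\,\bar K_{n-1-m}(u_{I^c};v_{J^c};\kappa q^{2m+2})\\
&\qquad\times\prod_{i\in I}h(u_i/u_n)\prod_{i\in I^c}h(u_n/u_i)\prod_{j\in J}h(v_j/v_n)\prod_{j\in J^c}h(v_n/v_j).
\end{aligned}
$$

Here $H_I$, $H_J$ and the complements refer to $[n-1]$. So the residues cancel. By symmetry in $v$, the function $(K*\bar K)_{n,n}$ is holomorphic in $u_n$, and it vanishes by Lemma 3(a). Applying $\tau_x$ gives $\mathcal K_x*\bar{\mathcal K}_x=1$.

### Step 2: the finite identity

Let $\Phi_x$ be the family supported in the same bidegrees $(m,m')$ as $\mathcal Z_x$ and given there by

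$$
\Phi_x=\tau_x\Bigg(W_m^{m'-m}(\omega_x,\gamma_x;\kappa)\prod_{i=1}^m\frac{\theta(\kappa a_xq^{m'-1}u_i)}{\theta(a_xu_i)}\prod_{j=1}^{m'}\frac{\theta(\kappa b_xq^{m-1}v_j)}{\theta(b_xv_j)}\Bigg).
$$

A term of $(\Phi_0*\dots*\Phi_{L-1})_{N,M}$ assigns every variable to one of the columns $0,\dots,L-1$. Each column $x\ge1$ receives the same number $m_x$ of $u$'s and of $v$'s, and these numbers define a partition $\lambda$.

The columns before $x\ge1$ contain $N+M-2\lambda'_x$ variables, so the dynamical parameter in column $x$ is $\kappa_x$. This is also the value of $\eta_x$ in both $P_\lambda(u;\kappa q^d)$ and $P^*_\lambda(v;\kappa q^{-d})$. In column $0$, the factors agree with (2.1) because $m'=m+d$. Hence the terms belonging to $\lambda$ add up to $E_\lambda$, and

$$
(\Phi_0*\dots*\Phi_{L-1})_{N,M}=\sum_{\lambda_1<L}E_\lambda.\tag{4.1}
$$

Divide (3.2) by $\prod_i\theta(au_i)\prod_j\theta(bv_j)$, take $(a,b,\gamma)=(a_x,b_x,\gamma_x)$, and apply $\tau_x$. The result is

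$$\mathcal Z_x=\Phi_x*\mathcal K_{x+1}.$$

If $x\ge1$ and $\gamma_x=1$, then $\mathcal Z_x=\mathcal K_x$ by Lemma 5. Iterating and using Step 1, we obtain

$$\Phi_{x_j}*\Phi_{x_j+1}*\dots*\Phi_{x_{j+1}-1}=\mathcal Z_{x_j}*\bar{\mathcal K}_{x_{j+1}}\qquad(0\le j<k).$$

Multiplying these identities and using (4.1) proves (2.6).

### Step 3: convergence

Let $\epsilon_x$ be the maximum over $i,j$ of the $x$-th term in (C), so that $\sum_x\epsilon_x<\infty$. In a product of total bidegree $(N,M)$, a factor of bidegree $(n,n)$ is evaluated on sublists of $u$ and $v$ and at $\kappa q^e$, where $0\le e\le N+M-2n$. There are finitely many such choices. We claim that for each of them, with $n\ge1$,

$$
|(\mathcal K_x)_{n,n}|+|(\bar{\mathcal K}_x)_{n,n}|=O(\epsilon_x).\tag{4.2}
$$

For $p\ne0$, write $\sigma_x=p^{\lfloor\nu_x\rfloor}\hat\sigma_x$ with $|p|<|\hat\sigma_x|\le1$. Then $\kappa q^e\hat\sigma_x$ stays in a compact annulus, and Lemma 5(iii) gives

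$$
|K_n(\kappa q^e\sigma_x)|+|\bar K_n(\kappa q^e\sigma_x)|=O\Big(\delta_x^{-1}\prod|u_i|^{-\nu_x}\prod|v_j|^{-\nu_x}\Big),
$$

where the products run over the sublists. For $p=0$ the same bound holds, since both functions are rational, have only the stated simple poles, and are bounded at infinity. Multiplying by the factors $T_x,T_x^*$ and using $\delta_x\le1$ gives $O(\epsilon_x^n)$. This proves (4.2).

By (4.2), the components of $\bar{\mathcal K}_L$ of positive degree tend to zero as $L\to\infty$. So the right side of (2.6) tends to the same expression without its last factor.

Finally, for $x>x_{k-1}$ we have $\Phi_x=\mathcal K_x*\bar{\mathcal K}_{x+1}$. Its components of positive degree are therefore $O(\epsilon_x+\epsilon_{x+1})$, and

$$|E_\lambda|\le\mathrm{const}\cdot\prod_{x>x_{k-1},\ m_x>0}(\epsilon_x+\epsilon_{x+1}).$$

Each index set in this product has at most $N$ elements and arises from a bounded number of partitions. Hence $\sum_\lambda|E_\lambda|<\infty$. This proves Theorem 2, and with it Theorem 1. ∎

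## 5. The ordinary spin Hall–Littlewood functions

From now on $p=0$, so $(z)_m=(z;q)_m$.

**Corollary 7.** *At $p=\kappa=0$,*

$$
Z_{N,M}=\frac1{\Delta(u)}\det\left[u_j^{N-i}\Big(A(u_j)\prod_{l=1}^M\frac{1-qu_jv_l}{1-u_jv_l}-\gamma q^{N-i+1}B(u_j)\Big)\right]_{i,j=1}^N.\tag{5.1}
$$

*If also $N=M$, then Theorem 1 is Petrov's identity* (1.1).

*Proof.* Let $u^S$ be obtained from $u$ by multiplying $u_i$ by $q$ for each $i\in S$. Then $\Delta(u^S)/\Delta(u)=q^{\binom r2}H_S(u)$. Expanding (5.1) by linearity in the columns gives (2.4) at $p=\kappa=0$.

For $N=M$, a similar expansion using the Cauchy determinant gives

$$
Z_{N,N}=\frac{\prod_{i,j}(1-qu_iv_j)}{\Delta(u)\Delta(v)}\det\left[\frac{A(u_i)}{1-u_iv_j}-\frac{\gamma qB(u_i)}{1-qu_iv_j}\right]_{i,j=1}^N.
$$

This is the matrix in (1.1), because

$$A(u)(1-quv)-\gamma qB(u)(1-uv)=(1-\gamma)(q-ab/\gamma)(1-uv)+(1-q)(1-au)(1-bv).$$

Indeed, both sides are linear in $v$ and agree at $v=0$ and $v=1/u$. The left sides of Theorem 1 and (1.1) agree by (2.3), since $W_m^0(\omega,\gamma;0)=(\gamma q,\omega/\gamma)_m$. ∎

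The equality of the two determinants above also recovers [P, Theorem 1.2].

The parameter $\kappa$ gives more than (1.1) even for the functions of [BP], because it can be confined to column $0$. For $\lambda$ padded to length $N$, put

$$
R_\lambda(u\mid e,c)=\sum_f\prod_{f_i<f_j}h(u_i/u_j)\prod_{f_i=0}(1-eq^{m_0}u_i)\prod_{f_i>0}\Bigg(\frac{u_i-c}{1-a_{f_i}u_i}\prod_{0<y<f_i}\frac{u_i-b_y}{1-a_yu_i}\Bigg).
$$

Define $R_\lambda^*$ by exchanging $a_y$ and $b_y$. By the symmetrization formulas of [BP, Theorem 4.14], the functions $\mathsf F_\lambda$ and $\mathsf G_\lambda$ in $N$ variables are $R_\lambda(u\mid0,b_0)$ and $R_\lambda(u\mid a_0,0)$, up to explicit product factors. Let $c_\lambda=\prod_{x\ge1}(q,\omega_x)_{m_x}$.

**Corollary 8.** *Let $p=0$ and $N=M$, and assume* (1.2) *for $x\ge1$. Then*

$$
\begin{aligned}
&\sum_\lambda\frac{(t_1)_{m_0}}{(t_2)_{m_0}}\,c_\lambda\,R_\lambda(u\mid at_2/t_1,0)\,R^*_\lambda(v\mid0,a)\\
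&\qquad=\sum_{S\subseteq[N]}(-t_1)^rq^{\binom r2}\frac{(t_2/t_1)_r}{(t_2)_r}\,\Pi_S\prod_{i\in S}(1-qau_i/t_1)\prod_{j\notin S}(1-au_j).
\end{aligned}\tag{5.2}
$$

*If $t_1t_2=qee^*$, then*

$$
\begin{aligned}
&\sum_\lambda\frac{c_\lambda\,R_\lambda(u\mid e,0)\,R^*_\lambda(v\mid e^*,0)}{(t_1,t_2)_{m_0}}\\
&\qquad=\sum_{S\subseteq[N]}\frac{t_1^rq^{r(r-1)}}{(t_1,t_2)_r}\,\Pi_S\,\frac{\prod_l(1-e^*q^rv_l)}{\prod_{j\notin S}(1-e^*q^r/u_j)}\prod_{i\in S}\frac{(1-qeu_i/t_1)\big(1-e^*/(t_1u_i)\big)}{1-e^*q^{r-1}/u_i}.
\end{aligned}\tag{5.3}
$$

*Proof.* For (5.2), apply Theorem 1 with $a_0=a$, $b_0=0$, $\gamma=t_1/q$ and $\kappa=qt_2/t_1$, and multiply by $\prod_i(1-au_i)$. Here $\kappa_x=0$ and $\delta_x=1$ for all $x\ge1$, so (C) holds.

For (5.3), put $a=qe/\kappa$, $b=qe^*/\kappa$ and $\gamma=t_1/\kappa$ in the finite identity (3.2), and let $\kappa\to\infty$. Then $\beta=e^*$, $\kappa\omega\to0$, $A(z)\to1$, and

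$$W_m^0\to\frac1{(t_1,t_2)_m},\qquad C_r\to\frac{t_1^rq^{r(r-1)}}{(t_1,t_2)_r},\qquad B(z)=(1-qez/t_1)\big(1-e^*/(t_1z)\big).$$

Thus $Z_{N,N}$ tends to the right side of (5.3). On the other side of (3.2), expand each $K_n(u_{I^c};v_{J^c};0)$ by Theorem 1 with $p=\kappa=0$, $\gamma=1$ and the sequences $(a_x,b_x)_{x\ge1}$. Collecting terms as in Step 2 gives the left side of (5.3). ∎

At $t_1=t_2$, only $S=\varnothing$ survives in (5.2), which becomes the product-form Cauchy identity [BP, Corollary 4.13] with equally many variables. So that identity and (1.1) are both specializations of Theorem 1.
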